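\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\providecommand{\SL}{\operatorname{SL}}
\providecommand{\sym}{\operatorname{sym}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathbf{L}}

\begin{document}

\title[Density one non-vanishing for twists]{Density one non-vanishing for twists of Maass form $L$-functions at the critical point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study central values attached to the Hecke--Maass cusp forms $u_j$ for $\SL(2,\mathbb Z)$ as the eigenvalue grows. The integral of $u_j$ along the vertical geodesic above $a/q$ is the central value of an additive twist of its $L$-function. For $a/q=0$ it is known to be non-zero for $50\%$ of the even forms. We prove that, for every prime $q$ and all but $O_\epsilon(1)$ residues $a$, it is non-zero for a proportion at least $1-\epsilon$ of all forms, and we determine its size. We also prove that, given $k$ quadratic characters, at most $1/(k+1)$ of the even forms have all $k$ twisted central values equal to zero. Hence $100\%$ of the even forms have a non-vanishing quadratic twist of arbitrarily slowly growing conductor. Both results extend to short intervals.
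\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\{u_j\}$ be an orthonormal basis of Hecke--Maass cusp forms for $\SL(2,\mathbb Z)$, with Laplace eigenvalues $1/4+\kappa_j^2$, Hecke eigenvalues $t_j(n)$ and $L$-functions $L_j(s)$. One expects that almost all central values in this family are non-zero, unless the functional equation forces them to vanish. Mollifiers normally give only a fixed positive proportion. In this paper we obtain proportions that tend to one.

Our first result concerns the additive twists
\begin{equation*}
L_j^{\pm}(s,a/q)=\sum_{n\geq1}\frac{t_j(n)}{n^s}\left(e^{2\pi ian/q}\pm e^{-2\pi ian/q}\right),
\end{equation*}
which are entire functions of $s$. If the sign is the parity of $u_j$, then $L_j^{\pm}(1/2,a/q)$ is a non-zero multiple of the period $\int_0^\infty u_j(a/q+iy)\,dy/y$. Also $L_j^+(s,0)=2L_j(s)$.

\begin{thm}\label{thm:add}
For every $\epsilon>0$ there is a constant $C(\epsilon)$ with the following property. Let $q$ be a prime and let $T$ be large in terms of $q$ and $\epsilon$. Then, for all but at most $C(\epsilon)$ reduced residues $a$ modulo $q$,
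\begin{equation*}
\frac{\#\{u_j:\kappa_j\leq T,\ L_j^{+}(1/2,a/q)L_j^{-}(1/2,a/q)\neq0\}}{\#\{u_j:\kappa_j\leq T\}}\geq1-\epsilon.
\end{equation*}
More precisely, for each such $a$, a proportion at least $1-\epsilon$ of the forms satisfy, for both signs,
\begin{equation}\label{eq:size}
1-\epsilon\leq\frac{\log|L_j^{\pm}(1/2,a/q)|}{\sqrt{\log q\,\log\log T}}\leq1+\epsilon.
\end{equation}
\end{thm}

Our second result concerns the twists $L_j(s,\chi_d)$ by the quadratic characters $\chi_d$. We count $d=1$ as a fundamental discriminant. For odd $u_j$ all these twists vanish at $s=1/2$.

\begin{thm}\label{thm:quad}
Let $\mathcal D$ be a set of $k$ fundamental discriminants. For every $\epsilon>0$ and all large $T$,
\begin{equation*}
\frac{\#\{u_j\text{ even}:\kappa_j\leq T,\ L_j(1/2,\chi_d)\neq0\text{ for some }d\in\mathcal D\}}{\#\{u_j\text{ even}:\kappa_j\leq T\}}\geq\frac{k}{k+1}-\epsilon.
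\end{equation*}
\end{thm}

In particular, if $\psi(x)\to\infty$ however slowly, then $100\%$ of the even forms satisfy $L_j(1/2,\chi_d)\neq0$ for some $|d|\leq\psi(\kappa_j)$. One may moreover require $d$ to lie in any prescribed infinite set of fundamental discriminants, such as the primes $\equiv1\pmod 4$. The problem of the first non-vanishing quadratic twist was studied by Hoffstein and Kontorovich \cite{HK}, whose bounds for an individual form are powers of the conductor.

The case $\mathcal D=\{1\}$ of Theorem \ref{thm:quad} is the main theorem of Balkanova, Huang and S\"odergren \cite{BHS}. It made effective a result of Liu \cite{Liu}, and it is the analogue of a theorem of Iwaniec and Sarnak \cite{IS} for holomorphic forms; see also \cite{LQ}. In the holomorphic setting, the generalized Riemann hypothesis and the one-level density give $9/16$ \cite{ILS}. Density one is now known for even quadratic twists of an elliptic curve (see \cite{BT} and the references there), but by algebraic methods that have no counterpart for Maass forms. For a \emph{fixed} Maass form, Drappeau and Nordentoft \cite{DN} proved that the additive twists are normally distributed as $a/q$ varies, and Constantinescu and Nordentoft \cite{CN} proved that almost all closed geodesic periods are non-zero. Theorem \ref{thm:add} treats the opposite regime, where the geodesic is fixed and the form varies. As \eqref{eq:size} shows, the distribution is then quite different.

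Both theorems have versions in short intervals.

\begin{thm}\label{thm:short}
Fix $0<\beta\leq1$, put $H=T^\beta$, and replace the condition $\kappa_j\leq T$ by $T\leq\kappa_j\leq T+H$. Then Theorem \ref{thm:add} remains true with a constant $C(\epsilon,\beta)$, and Theorem \ref{thm:quad} remains true with $k\beta/(1+k\beta)$ in place of $k/(k+1)$.
\end{thm}

We also obtain simultaneous non-vanishing of any number of twists, for most choices of the twists. For three given twists of holomorphic forms, see Michel and VanderKam \cite{MV}.

\begin{thm}\label{thm:sim}
Fix $m\geq1$ and $0<\beta\leq1$. There are constants $c,C>0$ with the following property. If $\mathcal D$ is a set of $k$ fundamental discriminants and $T$ is large, then for all but at most $Ck^{m-1}$ tuples $(d_1,\dots,d_m)\in\mathcal D^m$, a proportion at least $c$ of the even forms with $T\leq\kappa_j\leq T+T^\beta$ satisfy
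\begin{equation*}
L_j(1/2,\chi_{d_1})\cdots L_j(1/2,\chi_{d_m})\neq0.
\end{equation*}
\end{thm}

These results fall short of the conjecture that $L_j(1/2)\neq0$ for almost all even forms, and they do not improve the proportion for that single value. The exceptional residues in Theorem \ref{thm:add} and the exceptional tuples in Theorem \ref{thm:sim} are not identified, and may depend on $T$.

The proofs use only first and second moments. The mollified central values of different twists are uncorrelated, and this gives Theorems \ref{thm:quad} and \ref{thm:sim}. For Theorem \ref{thm:add} we expand the additive twist in characters modulo $q$ and rank the characters by the size of a short Euler product. These sizes are widely separated, a principle that goes back to Bombieri and Hejhal \cite{BH}. The leading character need not dominate, because its central value may be abnormally small. However, the mollified values stay uncorrelated after conditioning on the ranking. So with probability $1-O(1/k)$ one of the $k$ leading values has its expected size. As a function of $a$, the additive twist is then essentially a combination of $k$ random characters and their conjugates, and no such combination can be small on a large part of a given large set. To compare central values with Euler products we use ideas of Radziwi{\l}{\l} and Soundararajan \cite{RS} and of Bui, Evans, Lester and Pratt \cite{BELP}.

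\section{Notation and preliminary results}

All Dirichlet characters are fixed as $T\to\infty$, and implied constants may depend on them. In exponents, $\epsilon$ is an arbitrarily small positive number and $A$ an arbitrarily large one. A quantity is \emph{negligible} if it is $O(T^{-A})$.

Let $\epsilon_j=\pm1$ be the parity of $u_j$. For each sign, Weyl's law \cite{Ven} states that
\begin{equation}\label{eq:weyl}
\#\{u_j:\kappa_j\leq T,\ \epsilon_j=\pm1\}=\frac{T^2}{24}+O(T\log T).
\end{equation}
We have (see \cite[Chapter 8]{Iw})
\begin{equation}\label{eq:hecke}
|t_j(p)|\leq p^{1/2}+p^{-1/2},\qquad\sum_{n\leq N}t_j(n)^2\ll\kappa_j^\epsilon N.
\end{equation}

For a primitive character $\chi$ modulo $q\geq1$, put $L_j(s,\chi)=\sum t_j(n)\chi(n)n^{-s}$. Define $\mathfrak a\in\{0,1\}$ by $(-1)^{\mathfrak a}=\epsilon_j\chi(-1)$. The function
\begin{equation*}
\Lambda_j(s,\chi)=\Big(\frac q\pi\Big)^s\Gamma\Big(\frac{s+\mathfrak a+i\kappa_j}2\Big)\Gamma\Big(\frac{s+\mathfrak a-i\kappa_j}2\Big)L_j(s,\chi)
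\end{equation*}
is entire and satisfies
\begin{equation}\label{eq:fe}
\Lambda_j(s,\chi)=\epsilon_j\,\mathfrak w(\chi)\Lambda_j(1-s,\bar\chi),\qquad\mathfrak w(\chi)=\chi(-1)\tau(\chi)^2/q,
\end{equation}
where $\tau(\chi)$ is the Gauss sum. Note that $\mathfrak w(\chi)\mathfrak w(\bar\chi)=1$, and that $\mathfrak w(\chi)=1$ for real $\chi$. The convexity bound reads $L_j(s,\chi)\ll(\kappa_j+|s|)^{1/2+\epsilon}$ for $\Re s\geq1/2$.

The harmonic weights are $\alpha_j=2/L_j(1,\sym^2)$. They are positive, and $\alpha_j\ll\kappa_j^\epsilon$ by \cite{HL}. Put $\tau_r(n)=\sum_{ab=n}(a/b)^{ir}$.

\begin{lem}[The Kuznetsov formula]\label{lem:kuz}
Let $g$ be even, holomorphic and rapidly decaying in $|\Im r|\leq3/4$. Then
\begin{multline*}
\sum_j\alpha_jt_j(n)g(\kappa_j)+\frac1\pi\int_{\mathbb R}\frac{\tau_r(n)g(r)}{|\zeta(1+2ir)|^2}\,dr\\
=\frac{\delta_{n,1}}{\pi^2}\int_{\mathbb R}r\tanh(\pi r)g(r)\,dr+\sum_{c\geq1}\frac{S(n,1;c)}c\,g^+\Big(\frac{4\pi\sqrt n}c\Big),
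\end{multline*}
where
\begin{align}
g^+(x)&=\frac{2i}\pi\int_{\mathbb R}\frac{rg(r)}{\cosh(\pi r)}J_{2ir}(x)\,dr\label{eq:g1}\\
&=\frac2{\pi^2}\int_{\mathbb R}\cos(x\cosh u)\int_{\mathbb R}r\tanh(\pi r)g(r)e^{2iru}\,dr\,du.\label{eq:g2}
\end{align}
\end{lem}

\begin{proof}
See \cite[Theorem 2.2]{Mot}. Formula \eqref{eq:g2} follows from the Mehler--Sonine integral for $J_{2ir}-J_{-2ir}$.
\end{proof}

The diagonal terms are conveniently described by a random model. Let $t(p)\in[-2,2]$ be independent random variables with the Sato--Tate law, and define $t(n)$ by the Hecke relations. Then $\E[t(m)t(n)]=\delta_{m,n}$. For $\Re s>0$ put
\begin{equation*}
\LL(s,\chi)=\prod_p\Big(1-\frac{t(p)\chi(p)}{p^{1/2+s}}+\frac{\chi(p)^2}{p^{1+2s}}\Big)^{-1}.
\end{equation*}
This product and its inverse converge in every $L^\nu$ with $\nu<\infty$. By independence, for fixed real $\nu$,
\begin{equation}\label{eq:modelmoments}
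\E|\LL(s,\chi)|^{\nu}\ll\zeta(1+2\Re s)^{O(1)}.
\end{equation}

A \emph{Hecke polynomial of length $N$} is an expression
\begin{equation*}
B=\sum_{n\leq N}b_nt(n)n^{-1/2},\qquad|b_n|\leq T^{o(1)},\quad N\leq T^{O(1)}.
\end{equation*}
By the Hecke relations, a product of two Hecke polynomials is a Hecke polynomial, and the lengths multiply. We can evaluate $B$ in the random model, at a cusp form (with $t_j$ in place of $t$), or at an Eisenstein series (with $\tau_r$ in place of $t$). We use the same letter in all three cases.

\section{Choice of weight function}

Fix $0<\Delta<\beta_0<\beta\leq1$, and put $H=T^\beta$ and $G=T^{\beta_0}$. Following \cite{IJ,BHS}, we use the weight
\begin{equation*}
\Omega(r)=\frac1{\sqrt\pi G}\int_T^{T+H}\Big(e^{-(r-K)^2/G^2}+e^{-(r+K)^2/G^2}\Big)\,dK.
\end{equation*}
By \eqref{eq:weyl},
\begin{equation}\label{eq:unsmooth}
\sum_j\big|\Omega(\kappa_j)-1_{[T,T+H]}(\kappa_j)\big|=o(TH).
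\end{equation}
For a function $f$ on the set of all forms, even and odd, define
\begin{equation*}
\A[f]=\frac1{\mathcal H}\sum_j\alpha_j\Omega(\kappa_j)f(u_j),\qquad\mathcal H=\frac1{\pi^2}\int_{\mathbb R}r\tanh(\pi r)\Omega(r)\,dr\asymp TH.
\end{equation*}
We call $\A[1_{\mathcal S}]$ the \emph{harmonic measure} of a set $\mathcal S$ of forms. The spectrum outside $[T/2,3T]$ contributes negligibly to all sums below.

\begin{lem}\label{lem:offdiag}
Fix a small $\eta>0$. Let $g(r)=\Omega(r)(1+r^2)^s$, where $0\leq\Re s\leq1$ and $|\Im s|\leq\log T$. If $n\leq(TG)^{2-\eta}$, then the sum over $c$ in Lemma \ref{lem:kuz} is negligible.
\end{lem}

\begin{proof}
We have $x=4\pi\sqrt n/c\ll(TG)^{1-\eta/2}$. Insert the definition of $\Omega$ in \eqref{eq:g2} and substitute $r=\pm(K+Gy)$. The inner integral becomes
\begin{equation*}
\int_T^{T+H}\big(e^{2iKu}\Psi_K(Gu)+e^{-2iKu}\Psi_K(-Gu)\big)\,dK,
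\end{equation*}
where $\Psi_K$ is a Schwartz function with every seminorm $O(T^3)$. Put $v=Gu$. At negligible cost we may smoothly restrict to $|v|\leq T^{\eta/4}$. In this range the phases $\pm x\cosh(v/G)\pm2Kv/G$ have first derivative of size $\asymp T/G$, and their higher derivatives are $O(T/G)$. Repeated integration by parts shows that $g^+(x)$ is negligible. This disposes of the terms with $c\leq T^{A'}$, for any fixed $A'$.

For $x\leq1$, moving the contour in \eqref{eq:g1} to $\Im r=-3/8$ gives $g^+(x)\ll T^{O(1)}x^{3/4}$. With Weil's bound, this disposes of the terms with $c>T^{A'}$ when $A'$ is large.
\end{proof}

\section{The twisted moments}

For primitive characters $\chi_1,\chi_2$ of conductors $q_1,q_2$, put $Q=q_1q_2/(4\pi^2)$ and
\begin{equation*}
\mathcal K(s)=\frac1{\pi^2\mathcal H}\int_{\mathbb R}r\tanh(\pi r)\Omega(r)\big(Q(1+r^2)\big)^s\,dr.
\end{equation*}
For bounded $\Re s$,
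\begin{equation}\label{eq:K}
\mathcal K(s)\ll T^{2\Re s},\qquad\mathcal K(0)=1,\qquad\mathcal K'(0)=2\log T+O(1).
\end{equation}

\begin{thm}\label{thm:twisted}
Let $B$ be a Hecke polynomial of length at most $T^{2\Delta+o(1)}$, and put $\eta=\beta_0-\Delta$. For some $\delta>0$ and any $c>0$ we have
\begin{align}
\A[B]&=\E[B]+O(T^{-\delta}),\label{eq:m0}\\
\A[L_j(\tfrac12,\chi_1)B]&=\frac1{2\pi i}\int_{(c)}\E[\LL(s,\chi_1)B]\,T^{(2+\eta)s}e^{s^2}\frac{ds}s+O(T^{-\delta}),\label{eq:m1}
\end{align}
and
\begin{equation}\label{eq:m2}
\A[L_j(\tfrac12,\chi_1)L_j(\tfrac12,\chi_2)B]=I(\chi_1,\chi_2)+\mathfrak w(\chi_1)\mathfrak w(\chi_2)I(\bar\chi_1,\bar\chi_2)+O(T^{-\delta}),
\end{equation}
where
\begin{equation*}
I(\psi_1,\psi_2)=\frac1{2\pi i}\int_{(c)}\E[\LL(s,\psi_1)\LL(s,\psi_2)B]\,\mathcal K(s)e^{s^2}\frac{ds}s.
\end{equation*}
\end{thm}

\begin{proof}
By \eqref{eq:hecke}, $B\ll T^{\Delta+\epsilon}$ at every cusp form with $\kappa_j\asymp T$. The same bound holds at every Eisenstein series.

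We begin with \eqref{eq:m2}. By \eqref{eq:fe}, the product $\Lambda_j(s,\chi_1)\Lambda_j(s,\chi_2)$ has root number $\mathfrak w(\chi_1)\mathfrak w(\chi_2)$, which does not depend on $\epsilon_j$. The usual contour shift gives
\begin{equation*}
L_j(\tfrac12,\chi_1)L_j(\tfrac12,\chi_2)=S_j(\chi_1,\chi_2)+\mathfrak w(\chi_1)\mathfrak w(\chi_2)S_j(\bar\chi_1,\bar\chi_2),
\end{equation*}
\begin{equation*}
S_j(\psi_1,\psi_2)=\frac1{2\pi i}\int_{(\epsilon)}L_j(\tfrac12+s,\psi_1)L_j(\tfrac12+s,\psi_2)\gamma_j(s)e^{s^2}\frac{ds}s.
\end{equation*}
Here $\gamma_j(s)$ is the quotient of the conductor and gamma factors of the product at $1/2+s$ and at $1/2$. The range $|\Im s|>\log T$ is negligible. In the remaining range, Stirling's formula gives
\begin{equation*}
\gamma_j(s)=\big(Q(1+\kappa_j^2)\big)^s\big(1+O(T^{-2+\epsilon})\big),
\end{equation*}
because the terms of order $1/\kappa_j$ cancel between the factors containing $i\kappa_j$ and those containing $-i\kappa_j$. By the convexity bound,
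\begin{equation}\label{eq:afe}
S_j(\psi_1,\psi_2)=\sum_{m,n}\frac{t_j(m)t_j(n)\psi_1(m)\psi_2(n)}{\sqrt{mn}}V\Big(\frac{mn}{Q(1+\kappa_j^2)}\Big)+O(T^{-1+\epsilon}),
\end{equation}
where $V(y)=\frac1{2\pi i}\int_{(\epsilon)}y^{-s}e^{s^2}ds/s$. The error term contributes $O(T^{\Delta-1+\epsilon})$ to \eqref{eq:m2}.

Truncate the sum in \eqref{eq:afe} at $mn\leq T^{2+\epsilon}$, and the integral defining $V$ at $|\Im s|\leq\log T$. The product $t(m)t(n)B$ is a combination of the $t(n')$ with $n'\leq T^{2+2\Delta+2\epsilon}$, and the coefficient of $t(1)$ is $\E[t(m)t(n)B]$. Apply Lemmas \ref{lem:kuz} and \ref{lem:offdiag}, and then undo the truncations. The diagonal term is $I(\psi_1,\psi_2)$ with $c=1$, and the contour can be moved to any $c>0$.

In the continuous spectrum, the sum in \eqref{eq:afe} becomes
\begin{equation*}
\frac1{2\pi i}\int_{(1)}\prod_{i=1,2}\prod_{\pm}L(\tfrac12+s\pm ir,\psi_i)\,\big(Q(1+r^2)\big)^se^{s^2}\frac{ds}s.
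\end{equation*}
Move the contour to $\Re s=\epsilon$. Any poles lie at height $|r|\asymp T$ and contribute negligibly. We now use H\"older's inequality, the bound $1/\zeta(1+2ir)\ll\log T$, and the classical estimate $\int_{-4T}^{4T}|L(1/2+\epsilon+iy,\psi)|^4\,dy\ll T^{1+\epsilon}$. The continuous spectrum contributes $O(T^{1+\Delta+\epsilon}/\mathcal H)=O(T^{\Delta-\beta+\epsilon})$. This proves \eqref{eq:m2}.

For \eqref{eq:m1} we start from
\begin{equation*}
L_j(\tfrac12,\chi_1)=\sum_n\frac{t_j(n)\chi_1(n)}{\sqrt n}V\Big(\frac n{T^{2+\eta}}\Big)+O(T^{-A}),
\end{equation*}
which follows from \eqref{eq:fe} on moving the contour far to the left. Since $2+\eta+2\Delta<2+2\beta_0$, Lemma \ref{lem:offdiag} still applies, and the rest of the argument is unchanged. Finally, \eqref{eq:m0} is immediate from Lemmas \ref{lem:kuz} and \ref{lem:offdiag}.
\end{proof}

\section{Removing the harmonic weight}

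As in \cite{KM}, we approximate $L_j(1,\sym^2)$ by a short sum. Put $\omega_j(x)=\sum_{n\leq x}t_j(n^2)/n$. We quote the following consequence of Luo's large sieve \cite{Luo} from \cite[Lemmas 6.1 and 6.2]{BHS}. For every fixed $\eta>0$ there is an integer $i\geq1$ such that
\begin{equation}\label{eq:luo}
\sum_{T/2\leq\kappa_j\leq3T}\Big|\frac{L_j(1,\sym^2)}{\zeta(2)}-\omega_j(T^\eta)\Big|^{2i}\ll T^\epsilon.
\end{equation}

\begin{lem}\label{lem:weight}
For every $\epsilon>0$ there is a polynomial $w$ in finitely many $t(p)$, independent of $T$, with the following properties. It is non-negative and bounded on the set of all forms, and $\E[w]=1$. For all large $T$ and every set $\mathcal S$ of forms,
\begin{equation*}
\Big|\frac{\#\{u_j\in\mathcal S:T\leq\kappa_j\leq T+H\}}{\#\{u_j:T\leq\kappa_j\leq T+H\}}-\A[w1_{\mathcal S}]\Big|\leq\epsilon.
\end{equation*}
\end{lem}

\begin{proof}
Put $\lambda(u_j)=L_j(1,\sym^2)/\zeta(2)$ and $x=T^{\Delta/2}$. By \eqref{eq:luo} and H\"older's inequality, $\A[|\lambda-\omega(x)|]=o(1)$. By \eqref{eq:m0}, we have $\A[\omega(x)]=1+o(1)$ and, for fixed $y$,
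\begin{equation*}
\A\big[(\omega(x)-\omega(y))^2\big]=\sum_{y<n\leq x}n^{-2}+o(1).
\end{equation*}
Hence $\A[\lambda]=1+o(1)$ and $\A[|\lambda-\omega(y)|]\ll y^{-1/2}$ for large $T$. Since $\lambda>0$, the last bound also holds with $\max(\omega(y),0)$ in place of $\omega(y)$.

By \eqref{eq:hecke}, the vector $(t_j(p))_{p\leq y}$ lies in a fixed compact box. By Weierstrass's theorem, there is a polynomial $w$ that is non-negative on this box and differs there from $\max(\omega(y),0)$ by at most $y^{-1/2}$. Then $\A[|\lambda-w|]\ll y^{-1/2}$, and \eqref{eq:m0} gives $\E[w]=1+O(y^{-1/2})$. We rescale $w$ so that $\E[w]=1$.

The product $\alpha_j\lambda(u_j)$ is constant. So by \eqref{eq:unsmooth}, the proportion in the statement is $\A[\lambda1_{\mathcal S}]/\A[\lambda]+o(1)$. It remains to take $y$ large.
\end{proof}

\section{Mollification}

Let $F$ be a smooth real function supported in $(-1,\Delta)$ with $F(0)=1$, and put
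\begin{equation*}
\sigma=\int_0^\infty F'(u)^2\,du.
\end{equation*}
By approximating $1-u/\Delta$ on $[0,\Delta]$, we can make $\sigma$ arbitrarily close to $1/\Delta$. Write $1/L_j(s)=\sum\mu_j(n)n^{-s}$ and define, for primitive $\chi$,
\begin{equation*}
M_\chi=\sum_n\frac{\mu_j(n)\chi(n)}{\sqrt n}F\Big(\frac{\log n}{\log T}\Big),\qquad X_\chi=L_j(\tfrac12,\chi)M_\chi.
\end{equation*}
We have $\mu_j(n)=\mu(a)t_j(a)$ if $n=ab^2$ with $ab$ squarefree, and $\mu_j(n)=0$ otherwise. So $M_\chi$ is a Hecke polynomial of length $T^\Delta$. Also $\overline{M_\chi}=M_{\bar\chi}$ and $\overline{X_\chi}=X_{\bar\chi}$.

As in \cite[Appendix D]{GT}, write $F(u)=\int\widehat F(\xi)e^{-(1+i\xi)u}d\xi$, with $\widehat F$ rapidly decaying. Then
\begin{equation}\label{eq:Fhat}
\int\widehat F(\xi)\,d\xi=1,\qquad\iint\widehat F(\xi_1)\widehat F(\xi_2)\frac{(1+i\xi_1)(1+i\xi_2)}{2+i\xi_1+i\xi_2}\,d\xi_1d\xi_2=\sigma.
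\end{equation}
In the random model,
\begin{equation}\label{eq:Mint}
M_\chi=\int\widehat F(\xi)\LL(z,\chi)^{-1}d\xi,\qquad z=\frac{1+i\xi}{\log T}.
\end{equation}
Indeed, this holds for every sufficiently long partial Euler product, and we may pass to the limit. Finally, put
\begin{equation*}
\ell=\log\log T,\qquad Y=T^{1/\ell^3},\qquad P_\chi=\sum_{p\leq Y}\frac{t(p)\Re\chi(p)}{\sqrt p}.
\end{equation*}

All our main terms are evaluated with the following lemma. In it, products of characters are not made primitive.

\begin{lem}\label{lem:euler}
Let $w$ be a fixed polynomial in finitely many $t(p)$, let $c_p$ be complex numbers with $|c_p|\leq2$, and put
\begin{equation*}
W=w\exp\Big(\sum_{p\leq Y}\frac{c_pt(p)}{\sqrt p}\Big),\qquad v=\sum_{p\leq Y}\frac{c_p^2}{2p}.
\end{equation*}
If $s,z_1,z_2$ have positive real parts, then
\begin{equation*}
\E\Big[\frac{\LL(s,\psi_1)\LL(s,\psi_2)}{\LL(z_1,\chi_1)\LL(z_2,\chi_2)}W\Big]=\mathcal Z\,e^{U+v}R.
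\end{equation*}
Here, with $a_i=\psi_i(p)p^{-s}$ and $b_i=\chi_i(p)p^{-z_i}$,
\begin{equation*}
\mathcal Z=\frac{L(1+2s,\psi_1\psi_2)L(1+z_1+z_2,\chi_1\chi_2)L(1+2z_1,\chi_1^2)L(1+2z_2,\chi_2^2)}{\prod_{i,i'=1,2}L(1+s+z_{i'},\psi_i\chi_{i'})},
\end{equation*}
\begin{equation*}
U=\sum_{p\leq Y}\frac{c_p(a_1+a_2-b_1-b_2)}p,
\end{equation*}
and $R(s,z_1,z_2)$ is holomorphic and uniformly bounded when all real parts exceed $-1/20$.

The formula remains valid if some of the four Euler products are omitted, provided that we set the corresponding $a_i$ or $b_i$ equal to zero and delete the corresponding factors of $\mathcal Z$. If the characters in the numerator are a permutation of those in the denominator, then
\begin{equation}\label{eq:R0}
R(0,0,0)=e^{-v}\E[W]=\E[w]+O(\max_p|c_p|).
\end{equation}
\end{lem}

\begin{proof}
The expectation factors over the primes not involved in $w$. At such a prime, the logarithm of the random factor is
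\begin{equation*}
\frac{t(p)}{\sqrt p}(a_1+a_2-b_1-b_2+c_p)+\frac{t(p)^2-2}{2p}(a_1^2+a_2^2-b_1^2-b_2^2)+O(p^{-4/3}),
\end{equation*}
where $c_p=0$ for $p>Y$. Since $\E[t(p)]=0$ and $\E[t(p)^2]=1$, the expectation of the factor is
\begin{multline*}
1+\frac1p\Big(a_1a_2+b_1b_2+b_1^2+b_2^2-(a_1+a_2)(b_1+b_2)\\
+c_p(a_1+a_2-b_1-b_2)+\frac{c_p^2}2\Big)+O(p^{-4/3}).
\end{multline*}
This agrees with the local factor of $\mathcal Ze^{U+v}$ up to $O(p^{-4/3})$, so $R$ is an absolutely convergent product. In the situation of \eqref{eq:R0}, the local factors of $\mathcal Z$ and of the quotient of Euler products all equal $1$ at the origin. This gives the first equality. The second follows from $\E[e^{c_pt(p)/\sqrt p}]e^{-c_p^2/(2p)}=1+O(|c_p|p^{-3/2})$.
\end{proof}

We shall also use the elementary bound
\begin{equation}\label{eq:mertens}
\sum_{p\leq Y}\frac{|p^{-z}-1|}p\ll\log(2+|z|\log Y)\qquad(\Re z\geq0).
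\end{equation}

The next theorem says that the $X_\chi$ are uncorrelated, even after conditioning on the $P_\psi$.

\begin{thm}\label{thm:moll}
Let $\chi,\chi'$ be primitive characters. Suppose either that both are real, and put $\rho=1/2$, or that both are non-real with $\chi'\neq\bar\chi$, and put $\rho=1$. Let $W$ be a fixed polynomial in finitely many of the variables $t(p)$ and $P_\psi/\sqrt\ell$. Then
\begin{align*}
\A[X_\chi W]&=\rho\,\E[W]+o(1),\\
\A[X_\chi\overline{X_{\chi'}}W]&=(\rho+2\rho^2\sigma\delta_{\chi,\chi'})\E[W]+o(1).
\end{align*}
\end{thm}

\begin{proof}
We first treat the second moment. Put $\chi_1=\chi$ and $\chi_2=\bar\chi'$, and apply \eqref{eq:m2} with $B=M_{\chi_1}M_{\chi_2}W$. The main terms are linear in $W$. By Cauchy's formula, it suffices to evaluate them for
\begin{equation*}
W=w\exp\Big(\sum_\psi\lambda_\psi P_\psi/\sqrt\ell\Big),
\end{equation*}
uniformly for complex $|\lambda_\psi|\leq1$. This $W$ has the shape required in Lemma \ref{lem:euler}, with $c_p\ll\ell^{-1/2}$ and $v\ll1$.

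\emph{The contour shift.} Insert \eqref{eq:Mint} twice, and take $c=1/\log T$ in $I(\psi_1,\psi_2)$. By \eqref{eq:modelmoments} and H\"older's inequality, the expectation in the integrand is at most a power of $\log T$. We may therefore restrict to $|\Im s|\leq\ell$ and $|\xi_i|\leq\log T$, at a cost of $o(1)$.

Now apply Lemma \ref{lem:euler} and move the $s$-segment to $\Re s=-1/\log Y$. We stay inside the classical zero-free region of the fixed Dirichlet $L$-functions involved. On the new contour, $\mathcal Ze^{U+v}R$ is at most a power of $\log T$. On its vertical part $\mathcal K(s)\ll e^{-2\ell^3}$, and on its horizontal parts $e^{s^2}\ll e^{-\ell^2}$. The only pole crossed is $s=0$. Hence
\begin{equation}\label{eq:res}
I(\psi_1,\psi_2)=\iint_{|\xi_i|\leq\log T}\widehat F(\xi_1)\widehat F(\xi_2)\operatorname*{Res}_{s=0}\frac{\mathcal Ze^{U+v}R\,\mathcal K(s)e^{s^2}}s\,d\xi_1d\xi_2+o(1).
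\end{equation}

For bounded $z$ with $\Re z\geq0$, we have $|L(1+z,\psi)|\asymp1/|z|$ if $\psi$ is principal, and $|L(1+z,\psi)|\asymp1$ otherwise. If $(\psi_1,\psi_2)=(\chi_1,\chi_2)$, then \eqref{eq:mertens} gives, at $s=0$,
\begin{equation*}
U\ll\ell^{-1/2}\log(3+|\xi_1|+|\xi_2|),\qquad\frac{\partial U}{\partial s}\ll\log Y=o(\log T).
\end{equation*}
These bounds show that the residues computed below are bounded by a fixed polynomial in $|\xi_1|,|\xi_2|$. By dominated convergence, we may treat $\xi_1,\xi_2$ as fixed. Then $z_1,z_2\to0$, and by \eqref{eq:R0} we have $e^{U+v}R=\E[W]+o(1)$ at $s=0$.

\emph{The case $\chi\neq\chi'$.} Neither $\chi_1\chi_2$ nor $\bar\chi_1\chi_2$ is principal, so the pole is simple. For $(\psi_1,\psi_2)=(\chi_1,\chi_2)$ and $s=0$,
\begin{equation*}
\mathcal Z=(1+o(1))\prod_{i=1,2}\frac{L(1+2z_i,\chi_i^2)}{L(1+z_i,\chi_i^2)}=\rho^2+o(1).
\end{equation*}
Thus $I(\chi_1,\chi_2)=\rho^2\E[W]+o(1)$. If the characters are real, the two terms in \eqref{eq:m2} are equal, and $2\rho^2=\rho$. If they are non-real, then for $(\psi_1,\psi_2)=(\bar\chi_1,\bar\chi_2)$ the denominator of $\mathcal Z$ contains two principal characters and the numerator contains none. So $\mathcal Z\ll|z_1z_2|$ at $s=0$, while trivially $U\ll\sqrt\ell$. Hence $I(\bar\chi_1,\bar\chi_2)=o(1)$, and the total is again $\rho\,\E[W]+o(1)$.

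\emph{The case $\chi=\chi'$.} Now $\chi_2=\bar\chi_1$, and the two terms in \eqref{eq:m2} are equal. Up to a holomorphic factor that equals $1$ at the origin, $\mathcal Z$ is
\begin{equation*}
\frac{(s+z_1)(s+z_2)}{2s(z_1+z_2)}\quad(\chi\text{ non-real}),\qquad\frac{(s+z_1)^2(s+z_2)^2}{8sz_1z_2(z_1+z_2)}\quad(\chi\text{ real}).
\end{equation*}
By \eqref{eq:K}, the residue in \eqref{eq:res} is, up to $o(1)$,
\begin{equation*}
\Big(\frac12+\frac{z_1z_2\log T}{z_1+z_2}\Big)\E[W]\qquad\text{or}\qquad\frac14\Big(1+\frac{z_1z_2\log T}{z_1+z_2}\Big)\E[W],
\end{equation*}
respectively. Applying \eqref{eq:Fhat} and doubling, we get the factors $1+2\sigma$ and $(1+\sigma)/2$, as claimed.

For the first moment we use \eqref{eq:m1} and the same contour shift. Here $\mathcal Z=L(1+2z_1,\chi^2)/L(1+s+z_1,\chi^2)$. The pole is simple, and $\mathcal Z=\rho+o(1)$ at $s=0$.
\end{proof}

\begin{lem}\label{lem:upper}
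Let $\chi$ be primitive. Outside a set of forms of harmonic measure $o(1)$, we have $|L_j(1/2,\chi)|\leq\ell^2e^{P_\chi}$. If $\chi$ is non-real, we also have $|M_\chi|\leq\ell^2e^{-P_\chi}$ outside such a set.
\end{lem}

\begin{proof}
Let $n=2\lfloor\ell^2\rfloor$ and $E_n(x)=\sum_{i\leq n}x^i/i!$. Since $n$ is even, $E_n$ is positive on $\mathbb R$. Also $|E_n(x)-e^x|\leq2^{-n}e^{2|x|}$. By \eqref{eq:m0} and Chebyshev's inequality, $|P_\chi|\leq\ell$ outside a set of harmonic measure $o(1)$, and then $E_n(\pm2P_\chi)\geq\frac12e^{\pm2P_\chi}$. By Markov's inequality it suffices to prove that
\begin{equation}\label{eq:tilt}
\A\big[|L_j(\tfrac12,\chi)|^2E_n(-2P_\chi)\big]\ll\ell^3,\qquad\A\big[|M_\chi|^2E_n(2P_\chi)\big]\ll\ell^3.
\end{equation}

The $E_n(\pm2P_\chi)$ are Hecke polynomials of length $Y^n=T^{o(1)}$, so \eqref{eq:m2} and \eqref{eq:m0} apply. In the random model, the $L^2$-norm of $E_n(\pm2P_\chi)-e^{\pm2P_\chi}$ is at most $2^{-n}(\log T)^{O(1)}$. By \eqref{eq:modelmoments} and \eqref{eq:Mint}, we may replace $E_n$ by the exponential in the main terms. We then apply Lemma \ref{lem:euler} with $w=1$ and $c_p=\pm2\Re\chi(p)$. In both cases
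\begin{equation*}
v=\sum_{p\leq Y}\frac{1+\Re\chi^2(p)}p+O(1)\geq\log\log Y-O(1).
\end{equation*}

For the first bound, $\mathcal Z=L(1+2s,\chi\bar\chi)$. At $s=0$ we have $U=-2v$ and $\partial U/\partial s\ll\log Y$. The contour shift in the proof of Theorem \ref{thm:moll} leaves a residue of size $O(e^{-v}\log T)=O(\ell^3)$.

For the second bound, insert \eqref{eq:Mint} and restrict to $|\xi_i|\leq\log T$. Since $\chi^2$ is not principal, $\mathcal Z\ll\log T$. By \eqref{eq:mertens}, $U=-2v+O(\log(3+|\xi_1|+|\xi_2|))$. Integrating over $\xi_1,\xi_2$, we again get $O(e^{-v}\log T)$. This proves \eqref{eq:tilt}.
\end{proof}

\section{Non-vanishing of quadratic twists}

Let $w$ be given by Lemma \ref{lem:weight} for a small $\epsilon$. For a non-empty finite set $\mathcal D$ of fundamental discriminants, put $X_{\mathcal D}=|\mathcal D|^{-1}\sum_{d\in\mathcal D}X_{\chi_d}$. This function is real, and it vanishes on odd forms. By Theorem \ref{thm:moll},
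\begin{equation}\label{eq:XD}
\A[wX_{\mathcal D}]=\frac12+o(1),\qquad\A[wX_{\mathcal D}^2]=\frac12\Big(1+\frac\sigma{|\mathcal D|}\Big)+o(1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:quad} and of its short interval version]
Let $\mathcal S$ be the set of forms with $X_{\mathcal D}\neq0$. Each of them is even and has $L_j(1/2,\chi_d)\neq0$ for some $d\in\mathcal D$. By \eqref{eq:XD} and the Cauchy--Schwarz inequality,
\begin{equation*}
\A[w1_{\mathcal S}]\geq\frac1{2(1+\sigma/k)}-o(1).
\end{equation*}
By Lemma \ref{lem:weight} and \eqref{eq:weyl}, the set $\mathcal S$ contains a proportion at least $k/(k+\sigma)-3\epsilon$ of the even forms with $T\leq\kappa_j\leq T+H$. We can take $\sigma$ arbitrarily close to $1/\beta$, which gives the short interval version. Theorem \ref{thm:quad} follows from the case $\beta=1$ by summing over dyadic intervals.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sim}]
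Put $c_0=1/2$ and $c_{i+1}=c_i^2/(8+4\sigma)$, and choose $\epsilon$ small in terms of $c_m$. Define a measure on the even forms by $\nu(\mathcal S)=2\A[w1_{\mathcal S}]$. By Lemma \ref{lem:weight} and \eqref{eq:weyl}, its total mass is $1+O(\epsilon)$. By \eqref{eq:XD}, for large $T$ and every non-empty $\mathcal D'\subseteq\mathcal D$,
\begin{equation}\label{eq:var}
\int(1-X_{\mathcal D'})^2\,d\nu\leq\frac\sigma{|\mathcal D'|}+O(\epsilon).
\end{equation}

Let $\mathcal S$ be any set of even forms with $\nu(\mathcal S)\geq c_i$, where $i<m$. Let $\mathcal D'$ be the set of $d\in\mathcal D$ with $\int_{\mathcal S}X_{\chi_d}\,d\nu\leq\nu(\mathcal S)/2$. If $\mathcal D'$ is non-empty, then $\int_{\mathcal S}(1-X_{\mathcal D'})\,d\nu\geq\nu(\mathcal S)/2$. By the Cauchy--Schwarz inequality, the left side of \eqref{eq:var} is then at least $c_i/4$. Hence $|\mathcal D'|\leq8\sigma/c_i$. For $d\notin\mathcal D'$, the Cauchy--Schwarz inequality and the bound $\int X_{\chi_d}^2\,d\nu\leq2+\sigma$ give
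\begin{equation*}
\nu\big(\{u_j\in\mathcal S:L_j(1/2,\chi_d)\neq0\}\big)\geq c_{i+1}.
\end{equation*}

Start with the set of all even forms, and apply this step $m$ times, choosing $d_1,\dots,d_m$ in turn. At most $k^{m-1}\sum_{i<m}8\sigma/c_i$ tuples are excluded. For every other tuple, the forms with all $m$ values non-zero have $\nu$-measure at least $c_m$. By Lemma \ref{lem:weight}, they make up a proportion at least $c_m/2$ of the even forms.
\end{proof}

\section{Non-vanishing of additive twists}

Fix a prime $q$ and a sign $\pm$. Expanding the additive characters in multiplicative ones, we get
\begin{multline}\label{eq:birch}
L_j^\pm(s,a/q)=\frac2{q-1}\sum_{\substack{\chi\neq\chi_0\\\chi(-1)=\pm1}}\tau(\bar\chi)\chi(a)L_j(s,\chi)\\
+(1\pm1)\Big(1-\frac q{q-1}\Big(1-\frac{t_j(q)}{q^s}+\frac1{q^{2s}}\Big)\Big)L_j(s)
\end{multline}
for $(a,q)=1$. Let $\mathcal X$ contain one character from each conjugate pair of non-real characters modulo $q$ with $\chi(-1)=\pm1$. Thus $|\mathcal X|=q/4+O(1)$.

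\begin{lem}\label{lem:anti}
For every $k\geq1$ and $\delta>0$ there are $\eta>0$ and $C_0$, independent of $q$, with the following property. Let $\mathcal R$ be a set of at least $C_0$ reduced residues modulo $q$. Call a $k$-element set $J\subseteq\mathcal X$ \emph{good} if
\begin{equation*}
\#\Big\{a\in\mathcal R:\Big|\sum_{\chi\in J}\big(x_\chi\chi(a)+y_\chi\bar\chi(a)\big)\Big|\leq\eta\Big\}\leq\delta|\mathcal R|
\end{equation*}
for all complex numbers $x_\chi,y_\chi$ whose largest modulus is $1$. Then all but a proportion $\delta$ of the $k$-element sets are good.
\end{lem}

\begin{proof}
On the torus $\mathbb T^k$, consider the functions $f(z)=\sum_i(x_iz_i+y_i\bar z_i)$ whose largest coefficient has modulus $1$. Each vanishes only on a set of measure zero, and the family is compact. So there is $\eta>0$ such that $\{|f|\leq2\eta\}$ has measure at most $\delta/2$ for every such $f$.

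Choose a continuous $\phi$ on $[0,\infty)$ with $1_{[0,\eta]}\leq\phi\leq1_{[0,2\eta]}$. The functions $\phi(|f|)$ are equicontinuous. Hence their Fej\'er means of some fixed order $N$ approximate them uniformly within $\delta/4$. These means have Fourier coefficients of modulus at most $1$, and constant term at most $\delta/2$. Therefore $\{\chi_1,\dots,\chi_k\}$ is good as soon as
\begin{equation*}
\Theta=\sum_{\substack{e\in\mathbb Z^k\\0<\max|e_i|\leq N}}\Big|\frac1{|\mathcal R|}\sum_{a\in\mathcal R}\chi_1(a)^{e_1}\cdots\chi_k(a)^{e_k}\Big|\leq\frac\delta4.
\end{equation*}

Choose $\chi_1,\dots,\chi_k$ independently and uniformly among all characters modulo $q$. The mean square of the term indexed by $e$ is
\begin{equation*}
|\mathcal R|^{-2}\,\#\{(a,a')\in\mathcal R^2:(a/a')^{e_i}\equiv1\bmod q\text{ for all }i\}\leq N/|\mathcal R|,
\end{equation*}
since $q$ is prime. So the mean of $\Theta$ is at most $(2N+1)^k\sqrt{N/|\mathcal R|}$.

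Since $q>C_0$ is large, with probability at least $2^{-k-1}$ the $\chi_i$ are non-real, have the prescribed parity, and lie in distinct conjugate pairs. Conditionally on this event, they determine a uniformly distributed $k$-element subset of $\mathcal X$. Moreover, $\Theta$ is unchanged when any $\chi_i$ is conjugated. The lemma now follows from Markov's inequality if $C_0$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:add} and of its short interval version]
We work first in the interval $[T,T+H]$ and with one sign. Assume $\epsilon<1/2$. Let $\delta>0$ be small, to be fixed at the end. Choose $k\geq8\sigma/\delta$, and let $\eta$ and $C_0$ be given by Lemma \ref{lem:anti}. Enlarge $C_0$ so that the following two statements hold for all $q>C_0$. First, $8/\log q\leq\delta$. Second, among $|\mathcal X|$ independent centred Gaussians of variance $1/2$, the $k$ largest all lie in
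\begin{equation*}
\mathcal I=\big[(1-\epsilon/2)\sqrt{\log q},\,(1+\epsilon/2)\sqrt{\log q}\big]
\end{equation*}
with probability at least $1-\delta$. Fix a set $\mathcal R$ of at least $C_0$ reduced residues.

\emph{Step 1: ranking the characters.} Put $g_\chi=P_\chi/\sqrt\ell$. For $\chi,\chi'\in\mathcal X$,
\begin{equation*}
\sum_{p\leq Y}\frac{\Re\chi(p)\,\Re\chi'(p)}p=\Big(\frac{\delta_{\chi,\chi'}}2+o(1)\Big)\ell.
\end{equation*}
By \eqref{eq:R0}, $\E[\exp(\sum\lambda_\chi g_\chi)]\to\exp(\sum\lambda_\chi^2/4)$ uniformly for complex $|\lambda_\chi|\leq1$. By \eqref{eq:m0} and the method of moments, the law of $(g_\chi)_{\chi\in\mathcal X}$ under the harmonic measure converges to the law $\gamma$ of independent centred Gaussians of variance $1/2$.

For a $k$-element set $J\subseteq\mathcal X$, let $\mathcal S_J$ be the set of forms with $\min_{\chi\in J}g_\chi>\max_{\chi\in\mathcal X\setminus J}g_\chi$. These sets are disjoint, and by symmetry
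\begin{equation}\label{eq:uniform}
\A[1_{\mathcal S_J}]=\binom{|\mathcal X|}k^{-1}+o(1).
\end{equation}

Put $X_J=k^{-1}\sum_{\chi\in J}X_\chi$. By Theorem \ref{thm:moll} and \eqref{eq:m0}, for every fixed polynomial $W$ in the $g_\chi$,
\begin{equation*}
\A\big[|X_J-1|^2W\big]=\frac{2\sigma}k\E[W]+o(1).
\end{equation*}
We apply the method of moments again, now to the positive measure with density $|X_J-1|^2$. Under this measure, the law of $(g_\chi)$ converges to $(2\sigma/k)\gamma$. Hence
\begin{equation}\label{eq:cond}
\sum_J\A\big[|X_J-1|^21_{\mathcal S_J}\big]=\frac{2\sigma}k+o(1).
\end{equation}

\emph{Step 2: typical forms.} Call a form \emph{typical} if it lies in some $\mathcal S_J$ and satisfies the following conditions.
\begin{enumerate}
\item[(a)] The set $J$ is good for $\mathcal R$.
\item[(b)] We have $|X_J-1|\leq1/2$.
\item[(c)] For $\chi\in J$ and $\chi'\in\mathcal X\setminus J$, we have $g_\chi\in\mathcal I$ and $g_\chi-g_{\chi'}\geq\ell^{-1/4}$.
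\item[(d)] For the trivial character and for the Legendre symbol modulo $q$, we have $g_\chi\leq\frac12\sqrt{\log q}$.
\item[(e)] The bounds of Lemma \ref{lem:upper} hold for all primitive characters of conductor $1$ or $q$.
\end{enumerate}
Each of (a)--(d) fails on a set of harmonic measure at most $\delta+o(1)$. For (a) this follows from \eqref{eq:uniform} and Lemma \ref{lem:anti}. For (b) it follows from \eqref{eq:cond}, and for (c) from the convergence to $\gamma$. For (d) it follows from $\A[g_\chi^2]\leq1+o(1)$ and Chebyshev's inequality. Condition (e) fails on a set of measure $o(1)$. So the forms that are not typical have harmonic measure at most $4\delta+o(1)$.

\emph{Step 3: the additive twists of a typical form.} Let $u_j\in\mathcal S_J$ be typical, and put $\mathcal M=\max_{\chi\in J}|L_j(1/2,\chi)|$. By (b), some $\chi\in J$ has $|X_\chi|\geq1/2$. By (e) it follows that
\begin{equation}\label{eq:Msize}
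\tfrac12\ell^{-2}\exp\Big(\min_{\chi\in J}P_\chi\Big)\leq\mathcal M\leq\ell^2\exp\Big(\max_{\chi\in J}P_\chi\Big).
\end{equation}
By (c), (d) and (e), every central value in \eqref{eq:birch} that is not attached to a character of $J$ or to its conjugate is $O(\ell^4e^{-\ell^{1/4}}\mathcal M)$. The coefficient of $L_j(1/2)$ is bounded, by \eqref{eq:hecke}. Since $|\tau(\chi)|=\sqrt q$ and $|L_j(1/2,\bar\chi)|=|L_j(1/2,\chi)|$, we obtain
\begin{equation*}
L_j^\pm(1/2,a/q)=\frac{2\sqrt q}{q-1}\,\mathcal M\Big(\sum_{\chi\in J}\big(x_\chi\chi(a)+y_\chi\bar\chi(a)\big)+o(1)\Big).
\end{equation*}
Here the coefficients $x_\chi,y_\chi$ do not depend on $a$, their largest modulus is $1$, and the term $o(1)$ is uniform in $u_j$ and $a$.

By (a), for all but $\delta|\mathcal R|$ residues $a\in\mathcal R$, the expression in brackets has modulus between $\eta/2$ and $3k$. For these $a$, the bounds \eqref{eq:Msize} and (c) imply \eqref{eq:size} when $T$ is large.

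\emph{Step 4: counting.} Let $\mathcal E_a$ be the set of forms for which \eqref{eq:size} fails, including those with $L_j^\pm(1/2,a/q)=0$. Steps 2 and 3 give
\begin{equation*}
\frac1{|\mathcal R|}\sum_{a\in\mathcal R}\A[1_{\mathcal E_a}]\leq5\delta+o(1).
\end{equation*}
Let $w$ be given by Lemma \ref{lem:weight} with $\epsilon/4$ in place of $\epsilon$, and let $w_0$ be an upper bound for $w$. Take $\delta=\epsilon/(30w_0)$, which does not depend on $q$. Then for large $T$ there is some $a\in\mathcal R$ for which $\mathcal E_a$ contains a proportion less than $\epsilon/2$ of the forms with $T\leq\kappa_j\leq T+H$.

For fixed $q$ there are only finitely many sets $\mathcal R$, so this holds for all of them at once when $T$ is large. Hence fewer than $C_0$ residues $a$ have the property that $\mathcal E_a$ contains a proportion at least $\epsilon/2$ of the forms. Combining the two signs proves the short interval version of Theorem \ref{thm:add}, with $C(\epsilon,\beta)=2C_0$. This completes the proof of Theorem \ref{thm:short}.

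Finally, choose $N$ with $4^{-N}<\epsilon/4$. Apply the case $\beta=1$, with $\epsilon/2$ in place of $\epsilon$, to the $N$ dyadic intervals that make up $[2^{-N}T,T]$. By \eqref{eq:weyl}, this gives Theorem \ref{thm:add} with $C(\epsilon)=NC(\epsilon/2,1)$.
\end{proof}

\begin{thebibliography}{BELP}

\bibitem[BHS]{BHS} O. Balkanova, B. Huang and A. S\"odergren, \emph{Non-vanishing of Maass form $L$-functions at the critical point}, arXiv:1810.07991.

\bibitem[BH]{BH} E. Bombieri and D. A. Hejhal, \emph{On the distribution of zeros of linear combinations of Euler products}, Duke Math. J. 80 (1995), 821--862.

\bibitem[BELP]{BELP} H. M. Bui, N. Evans, S. Lester and K. Pratt, \emph{Weighted central limit theorems for central values of $L$-functions}, arXiv:2109.06829.

\bibitem[BT]{BT} A. Burungale and Y. Tian, \emph{A rank-zero $2$-converse to the Gross--Zagier and Kolyvagin theorem}, arXiv:2611.11566.

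\bibitem[CN]{CN} P. Constantinescu and A. C. Nordentoft, \emph{Non-vanishing of geodesic periods of automorphic forms}, Geom. Funct. Anal. 35 (2025).

\bibitem[DN]{DN} S. Drappeau and A. C. Nordentoft, \emph{Central values of additive twists of Maa{\ss} forms $L$-functions}, arXiv:2208.14346.

\bibitem[GT]{GT} B. Green and T. Tao, \emph{Linear equations in primes}, Ann. of Math. 171 (2010), 1753--1850.

\bibitem[HK]{HK} J. Hoffstein and A. Kontorovich, \emph{The first non-vanishing quadratic twist of an automorphic $L$-series}, arXiv:1008.0839.

\bibitem[HL]{HL} J. Hoffstein and P. Lockhart, \emph{Coefficients of Maass forms and the Siegel zero}, Ann. of Math. 140 (1994), 161--181.

\bibitem[IJ]{IJ} A. Ivi\'c and M. Jutila, \emph{On the moments of Hecke series at central points II}, Funct. Approx. Comment. Math. 31 (2003), 93--108.

\bibitem[Iw]{Iw} H. Iwaniec, \emph{Spectral methods of automorphic forms}, 2nd ed., Amer. Math. Soc., 2002.

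\bibitem[ILS]{ILS} H. Iwaniec, W. Luo and P. Sarnak, \emph{Low lying zeros of families of $L$-functions}, Publ. Math. IH\'ES 91 (2000), 55--131.

\bibitem[IS]{IS} H. Iwaniec and P. Sarnak, \emph{The non-vanishing of central values of automorphic $L$-functions and Landau--Siegel zeros}, Israel J. Math. 120 (2000), 155--177.

\bibitem[KM]{KM} E. Kowalski and P. Michel, \emph{The analytic rank of $J_0(q)$ and zeros of automorphic $L$-functions}, Duke Math. J. 100 (1999), 503--542.

\bibitem[Liu]{Liu} S. Liu, \emph{Nonvanishing of central $L$-values of Maass forms}, arXiv:1702.07084.

\bibitem[LQ]{LQ} S.-C. Liu and Z. Qi, \emph{Moments of central $L$-values for Maass forms over imaginary quadratic fields}, arXiv:2201.02900.

\bibitem[Luo]{Luo} W. Luo, \emph{Values of symmetric square $L$-functions at $1$}, J. Reine Angew. Math. 506 (1999), 215--235.

\bibitem[MV]{MV} P. Michel and J. VanderKam, \emph{Simultaneous nonvanishing of twists of automorphic $L$-functions}, Compositio Math. 134 (2002), 135--191.

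\bibitem[Mot]{Mot} Y. Motohashi, \emph{Spectral theory of the Riemann zeta-function}, Cambridge Univ. Press, 1997.

\bibitem[RS]{RS} M. Radziwi{\l}{\l} and K. Soundararajan, \emph{Moments and distribution of central $L$-values of quadratic twists of elliptic curves}, Invent. Math. 202 (2015), 1029--1068.

\bibitem[Ven]{Ven} A. B. Venkov, \emph{Spectral theory of automorphic functions}, Proc. Steklov Inst. Math. 153 (1982).

\end{thebibliography}

\end{document}
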